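\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mH}{\mathrm H}
\newcommand{\dif}{\partial}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}

\title{The quantum Frobenius map does not preserve\\ the $p$-canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

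\begin{document}
\maketitle

\begin{abstract}
For every prime $p$, Lusztig's quantum Frobenius map for $\mathfrak{sl}_{17}$ at a $p$th root of unity is shown not to preserve the $p$-canonical basis.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Lusztig's quantum Frobenius map \cite{Lus} sends the divided power $\theta_i^{(a)}$ to $\theta_i^{(a/p)}$ if $p$ divides $a$, and to zero otherwise. McGerty realized it in Hall algebras and asked whether it lifts to perverse sheaves \cite[Remark 5.10]{McG}. For $\mathfrak{sl}_2$, Qi \cite{Qi} categorified it with $p$-differential graded ($p$-DG) algebras over a field of characteristic $p$. His functor matches the indecomposable objects on the two sides, and so preserves canonical bases.

In higher rank, Baumann \cite{Bau} showed that the map is not compatible with the canonical basis in types $A_5$ and $D_4$. It is compatible in some small ranks \cite{Roh}, and its transpose respects cluster monomials \cite{Song}. Baumann's theorem concerns characteristic zero, however, whereas $p$-DG categorification takes place in characteristic $p$. There the indecomposable objects give a different basis, the \emph{$p$-canonical basis} $\{b_\fn\}$. The question raised by \cite{Qi} is therefore whether the Frobenius map at a $p$th root of unity preserves the $p$-canonical basis for the same $p$.

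There are good reasons to expect so. The substitution $x_i\mapsto x_i^p$ does not preserve Schur functions, but it does preserve the simple characters of $GL_n$ in characteristic $p$. A positive answer would be the analogous Frobenius twist theorem for Khovanov--Lauda--Rouquier (KLR) algebras. We will also see that an obstruction present in every other characteristic vanishes in characteristic $p$, and that Euler numbers of the kind used in \cite{Wil} to produce torsion are consistent with a positive answer. Nevertheless the answer is negative, for all primes and in one fixed rank.

\begin{thm}\label{thm-main}
Let $p$ be any prime, and consider $\mathfrak{sl}_{n+1}$ with $n\geq16$.
\begin{itemize}
\item[(i)] There is a multisegment $\fn$ such that $\Fr(b_{p\fn})$ is neither zero nor a scalar multiple of a $p$-canonical basis element.
\item[(ii)] For the explicit multisegment $\fm$ of \eqref{eqn-example}, the transpose of $\Fr$ does not send the dual basis element $b_\fm^*$ to a scalar multiple of a dual basis element.
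\item[(iii)] If $p$ is odd, both statements persist modulo $p$. Consequently, the $p$th induction power of the simple KLR module $L_\fm$ has at least two composition factors whose ungraded multiplicities are prime to $p$.
\end{itemize}
\end{thm}

Thus no categorification of $\Fr$ in these ranks can send every indecomposable projective KLR module in characteristic $p$ to an indecomposable one or to zero. Changing the ground field does not restore compatibility (Corollary \ref{cor-all-fields}).

The paper is organized as follows. In Section \ref{sec-basis} we recall the $p$-canonical basis, and use a $p$-differential to reduce Theorem \ref{thm-main} to a comparison of two multiplicities. In Section \ref{sec-euler} we express a family of multiplicities as ranks of Euler classes on towers of Grassmannians. This adapts to quivers a method of Williamson \cite{Wil}, which grew out of his work with He.

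Section \ref{sec-example} contains the counterexample. It comes from a curve in $\mathbb P^1\times\mathbb P^1\times\mathbb P^{2p-1}$ whose class is zero modulo $p$. After all dimensions are multiplied by $p$, the corresponding class is no longer zero. We compute its graded rank in closed form, and find the value $4$ at the root of unity.

The result is an obstruction, and we do not construct a higher rank categorification here. We treat only roots of unity of prime order. We do not know the smallest rank in which Theorem \ref{thm-main} holds, or whether part (iii) holds for $p=2$.

\section{The \texorpdfstring{$p$}{p}-canonical basis and a \texorpdfstring{$p$}{p}-differential}\label{sec-basis}

In this Section we fix notation, state the results that we take from the literature, and reduce the main theorem to a numerical statement.

\paragraph{Conventions.} Varieties are complex. Sheaves, cohomology and KLR algebras have coefficients in a field $\Bbbk$. Its characteristic is $p$, except in Sections \ref{sec-parity} and \ref{sec-nested} and Corollary \ref{cor-all-fields}, where it is arbitrary, and in Proposition \ref{prop-other}. Let $q$ be a primitive $p$th root of unity if $p$ is odd, and let $q=\sqrt{-1}$ if $p=2$. Then $q^2$ has order $p$ and $q^{p^2}=1$. We write $[a]=(v^a-v^{-a})/(v-v^{-1})$.

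\subsection{A quantum Frobenius map}

Let $U_v^+$ be Lusztig's $\Z[v^{\pm1}]$-form of the positive half of quantum $\mathfrak{sl}_{n+1}$. A \emph{word} is a sequence $\ba=i_1^{(a_1)}\cdots i_k^{(a_k)}$ with $1\leq i_j\leq n$ and $a_j\geq0$. Letters with exponent zero may be omitted. The monomials
\[
\theta_\ba=\theta_{i_1}^{(a_1)}\cdots\theta_{i_k}^{(a_k)}
\]
span $U_v^+$. The word $\ell\ba$ is obtained by multiplying all exponents by $\ell$.

Let $U_q^+$ and $U_1^+$ be the $\Z[q]$-algebras obtained by setting $v=q$ and $v=1$. By \cite[Theorems 35.1.7 and 35.1.8] there are algebra homomorphisms $\Fr:U_q^+\to U_1^+$ and $\Fr':U_1^+\to U_q^+$ with
\[
\Fr(\theta_{p\ba})=\theta_\ba,\qquad \Fr'(\theta_\ba)=\theta_{p\ba},
\]
such that $\Fr$ kills every monomial having an exponent prime to $p$.

\subsection{Parity sheaves and KLR algebras}\label{sec-parity}

\paragraph{Multisegments.} The indecomposable representations of the quiver $1\to2\to\cdots\to n$ correspond to the segments $[i,j]$. A \emph{multisegment} $\fn$ is a formal sum of segments, and $M(\fn)$ denotes the corresponding representation. We write $\fk\leq\fn$ if $M(\fk)$ lies in the closure of the orbit of $M(\fn)$. For a fixed dimension vector, this order is given by comparing the ranks of all composites of arrows. Hence $\fk\leq\fn$ if and only if $p\fk\leq p\fn$.

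A \emph{flag of type} $\ba$ in a representation $M$ is a chain of subrepresentations $0=K^0\subset\cdots\subset K^k=M$ in which $K^j/K^{j-1}$ has dimension $a_j$ and is supported at the vertex $i_j$. Representations on a fixed graded vector space, together with a flag of type $\ba$, form a smooth irreducible variety $\widetilde{\mathcal F}_\ba$. Let $\pi_\ba$ be the proper map that forgets the flag.

We will use the following three facts.
\begin{itemize}
\item[(A)] The complex $\pi_{\ba*}\Bbbk[\dim\widetilde{\mathcal F}_\ba]$ is a direct sum of shifts of indecomposable parity sheaves $\mathcal E_\fn$. Here $\mathcal E_\fn$ is supported on the orbit closure of $M(\fn)$ and extends the constant perverse sheaf on the orbit. There is a basis $\{b_\fn\}$ of $U_v^+$, with dual basis $\{b_\fn^*\}$, such that $b_\fn^*(\theta_\ba)$ is the graded multiplicity of $\mathcal E_\fn$ in this complex \cite{Mak}.
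\item[(B)] The $b_\fn$ are the classes of the self-dual indecomposable projective modules over the KLR algebras of \cite{KL1,Rou}. The $b_\fn^*$ are the characters of the corresponding simple modules $L_\fn$ \cite{Mak}.
\item[(C)] Let $\mathcal N$ be a normal slice to the orbit at $M(\fn)$. Put $\widetilde{\mathcal N}=\pi_\ba^{-1}(\mathcal N)$ and $F=\pi_\ba^{-1}(M(\fn))$. Then $b_\fn^*(\theta_\ba)$ is the graded rank of the intersection form, that is, of the natural map
\[
\mH^{*+\dim\widetilde{\mathcal N}}(\widetilde{\mathcal N},\widetilde{\mathcal N}\setminus F)\longrightarrow \mH^{*+\dim\widetilde{\mathcal N}}(F);
\]
see \cite[Section 3]{JMW}.
\end{itemize}
In characteristic $p$, the basis $\{b_\fn\}$ is the $p$-canonical basis. In characteristic zero it is Lusztig's canonical basis. Note that $b_\fn^*(\theta_\ba)$ can be nonzero only if $M(\fn)$ has a flag of type $\ba$.

\begin{defn}
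We call $\Fr$ \emph{compatible} with $\{b_\fn\}$ if $\Fr(b_{p\fn})=b_\fn$ for all $\fn$, and $\Fr$ kills the remaining basis elements. Equivalently, $b_{p\fn}^*=b_\fn^*\circ\Fr$ on $U_q^+$ for all $\fn$.
\end{defn}

\paragraph{Triangularity.} Let $\fn\neq0$. Let $i$ be the largest left endpoint of its segments, and let $c$ be the number of segments that start at $i$. Removing $i$ from these segments gives a multisegment $\fn'$. Define words recursively by
\begin{equation}\label{eqn-recursion}
\bc(0)=\emptyset,\qquad \bc(\fn)=\bc(\fn')\,i^{(c)}.
\end{equation}
Clearly $\bc(p\fn)=p\bc(\fn)$. The arrow of $M(\fn)$ ending at $i$ has a cokernel of dimension $c$. Hence $M(\fn)$ has a unique quotient of dimension $c$ supported at $i$, and none of larger dimension. The kernel of this quotient map is $M(\fn')$.

The next lemma gives resolutions of the kind constructed in \cite{Rei}.

\begin{lem}\label{lem-triangular}
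The image of $\pi_{\bc(\fn)}$ is the orbit closure of $M(\fn)$, and $b_\fn^*(\theta_{\bc(\fn)})=1$. In particular, $b_\fk^*(\theta_{\bc(\fn)})\neq0$ implies $\fk\leq\fn$.
\end{lem}
\begin{proof}
We use induction on the dimension. By the preceding observation, $M(\fn)$ has exactly one flag of type $\bc(\fn)$. On a dense open subset of $\widetilde{\mathcal F}_{\bc(\fn)}$, the penultimate term $K$ of the flag is isomorphic to $M(\fn')$. The whole representation is then determined by a linear map $\C^c\to\mathrm{coker}(K_i\to K_{i+1})$. For $M(\fn)$ this map is onto, since no segment of $\fn$ starts at $i+1$. The surjections form a single open $GL_c$-orbit. So the generic representation in the image is $M(\fn)$, and $\pi_{\bc(\fn)}$ is bijective over its orbit.
\end{proof}

\subsection{Simple \texorpdfstring{$p$}{p}-DG modules}

The KLR algebra has generators $1_{\mathbf i},x_k,\psi_k$. We take its defining polynomial for two adjacent vertices to be $\pm(x_k-x_{k+1})$. The relations are then invariant under simultaneous translation of the $x_k$. Hence there is a derivation of degree $-2$ with
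\[
\dif(x_k)=1,\qquad \dif(\psi_k)=\dif(1_{\mathbf i})=0,\qquad \dif^p=0.
\]
Up to sign, this is the lowering operator of Elias and Qi \cite{EQ}. It differs from the degree two differential of \cite{Qi}. A \emph{$p$-DG module} will mean a graded module with an operator $\dif$ of degree $-2$ that satisfies the Leibniz rule and $\dif^p=0$. The induction product $L\circ L'$ of two $p$-DG modules is again one.

\begin{lem}\label{lem-pdg}
If all multiplicities in $\fn$ are divisible by $p$, then $L_\fn$ admits a $p$-DG structure.
\end{lem}
\begin{proof}
We use induction, with $i,c,\fn'$ as in \eqref{eqn-recursion}, and we ignore grading shifts. By Lemma \ref{lem-triangular} and the observation before it, $c$ is the largest number of trailing letters $i$ in a sequence $\mathbf i$ with $1_{\mathbf i}L_\fn\neq0$. Let $\epsilon$ be the sum of the $1_{\mathbf i}$ over the sequences ending in $i^c$.

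By \cite[Section 3.2]{KL1}, we have $\epsilon L_\fn\cong L_\fk\boxtimes L(i^c)$ for some $\fk$, where
\[
L(i^c)=\Bbbk[x_1,\dots,x_c]/(e_1,\dots,e_c)
\]
is the simple nilHecke module. Moreover, $L_\fn$ is the quotient of $L_\fk\circ L(i^c)$ by its largest submodule $J$ with $\epsilon J=0$.

We claim that $\fk=\fn'$. Up to a power of $v$, we have $b_\fk^*(z)=b_\fn^*(z\theta_i^{(c)})$ for all $z$. Taking $z=\theta_{\bc(\fn')}$ gives $\fk\leq\fn'$. Taking $z=\theta_{\bc(\fk)}$ shows that $M(\fn)$ has a flag of type $\bc(\fk)i^{(c)}$. Its penultimate term is $M(\fn')$, so $\fn'\leq\fk$.

By induction, $L_\fk$ is a $p$-DG module. So is $L(i^c)$, because $\dif e_j=(c-j+1)e_{j-1}$ and $p$ divides $c$. Finally, $J+\dif J$ is a submodule of $L_\fk\circ L(i^c)$ killed by $\epsilon$. Thus $\dif J\subset J$, and $\dif$ descends to $L_\fn$.
\end{proof}

\begin{prop}\label{prop-reduction}
Let $\mathbb K$ be a field with a ring homomorphism $\Z[q]\to\mathbb K$. Suppose that, for some $\fm$ and $\ba$,
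\[
b_\fm^*(\theta_\ba)|_{v=1}=0,\qquad b_{p\fm}^*(\theta_{p\ba})|_{v=q}\neq0\qquad\text{in }\mathbb K.
\]
Then statements (i) and (ii) of Theorem \ref{thm-main} hold over $\mathbb K$, with this $\fm$.
\end{prop}
\begin{proof}
Let $\mathbf d$ be a word with an exponent $d$ prime to $p$. We first show that $b_{p\fn}^*(\theta_{\mathbf d})$ vanishes at $q$. Up to a power of $v$, it is the graded dimension of $V=\psi\,1_{\mathbf i}L_{p\fn}$. Here $\mathbf i$ is $\mathbf d$ written out in full, and $\psi$ is the product of the longest nilHecke elements of its blocks.

The space $V$ is stable under the operator $\dif$ of Lemma \ref{lem-pdg}. It is also stable under $y=d^{-1}\sum x_k$, where the sum runs over the block of size $d$. Since $[\dif,y]=1$, we have
\[
\sum_{j=0}^{p-1}\dif^{\,j}y^{p-1}\dif^{\,p-1-j}=(\mathrm{ad}\,\dif)^{p-1}(y^{p-1})=-\mathrm{Id}_V.
\]
So $V$ is a contractible $p$-complex, that is, a free $\Bbbk[\dif]/(\dif^p)$-module. Its graded dimension is divisible by $[p]$ and vanishes at $q$.

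Put $\beta_\fn=b_{p\fn}^*\circ\Fr'$. Comparing values on monomials now gives
\[
b_{p\fn}^*=\beta_\fn\circ\Fr.
\]
Hence $\{\Fr(b_{p\fn})\}$ and $\{\beta_\fn\}$ are dual bases in each weight over $\mathbb K$.

Suppose that $\beta_\fn$ is proportional to $b_\fk^*$. Evaluating at $\theta_{\bc(\fn)}$ gives $\fk\leq\fn$, by Lemma \ref{lem-triangular}. Evaluating at $\theta_{\bc(\fk)}$ gives $p\fn\leq p\fk$. Thus $\fk=\fn$.

By hypothesis, $\beta_\fm$ is not proportional to $b_\fm^*$, so it is proportional to no $b_\fk^*$. The bases $\{\Fr(b_{p\fn})\}$ and $\{b_\fn\}$ therefore do not agree up to order and scalars, which is (i). Likewise $b_\fm^*$ is proportional to no $\beta_\fn$. So $b_\fm^*\circ\Fr$ involves at least two of the $b_{p\fn}^*$, which is (ii).
\end{proof}

\section{Grassmannian towers and Euler classes}\label{sec-euler}

In this Section we describe a family of singularities for which the fibre in (C) is smooth. The intersection form is then an Euler class, as in \cite{Wil}.

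\subsection{Nested multisegments}\label{sec-nested}

Let $n=2s$. Fix nonnegative integers $N,r_1,\dots,r_s$, and put
\begin{equation}\label{eqn-nested}
\fm=N\,[s+1,2s]+\sum_{j=1}^s r_j\,[j,2s-j],\qquad c_j=2s+1-j.
\end{equation}
Let $W=\C^N$ and $E_j=\C^{r_j}$. Then $M(\fm)$ is the direct sum of these spaces, each placed along its segment with identity maps.

Choose words $\bw_0,\dots,\bw_s$ satisfying two conditions:
\begin{itemize}
\item all letters of $\bw_{j-1}$ are at least $c_j$, for $1\leq j\leq s$;
\item the word $\bw=\bw_0\cdots\bw_s$ has the dimension vector of $N[s+1,2s]$.
\end{itemize}
Define
\begin{equation}\label{eqn-word}
\bt_j=(2s-j)^{(r_j)}(2s-j-1)^{(r_j)}\cdots j^{(r_j)},\qquad
\ba=\bw_0\,\bt_1\,\bw_1\cdots\bt_s\,\bw_s.
\end{equation}

Let $F$ be the variety of flags of type $\bw$ in $M(N[s+1,2s])$, and assume that it is nonempty. A subrepresentation is a chain $Y_{s+1}\subset\cdots\subset Y_{2s}\subset W$. Each letter of $\bw$ enlarges one $Y_i$ inside $Y_{i+1}$, where $Y_{2s+1}=W$. Hence $F$ is a tower of Grassmannian bundles. Let $X_j$ be the vector bundle on $F$ given by $Y_{c_j}$ at the end of $\bw_0\cdots\bw_{j-1}$. Writing $\mathrm{eu}$ for the Euler class, put
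\[
\mathsf e=\prod_{j=1}^s\mathrm{eu}(X_j^*)^{r_j},\qquad D=\dim F-\sum_{j=1}^s r_j\,\mathrm{rank}X_j.
\]

\begin{prop}\label{prop-euler}
Let $\rho_d$ be the rank of the pairing
\[
\mH^{2d}(F)\times\mH^{2D-2d}(F)\longrightarrow\Bbbk,\qquad (f,g)\longmapsto\int_F\mathsf e\,fg.
\]
Then $b_\fm^*(\theta_\ba)=\sum_d\rho_d\,v^{2d-D}$.
\end{prop}
\begin{proof}
The space $\mathrm{Ext}^1([a,b],[c,d])$ is one-dimensional if $a<c\leq b+1\leq d$, and is zero otherwise. The segments $[j,2s-j]$ are nested, so
\[
\mathrm{Ext}^1(M(\fm),M(\fm))=\bigoplus_j\Hom(E_j,W).
\]
A normal slice $\mathcal N$ therefore consists of the representations $M_\varphi$ obtained by adding maps $\varphi_j:E_j\to W$ to the arrows $c_j-1\to c_j$.

We determine the flags of type $\ba$ in $M_\varphi$. We claim that, while $\bw_{j-1}$ is being read, the current subrepresentation $K$ is the sum of $E_1,\dots,E_{j-1}$, along their whole segments, and of subspaces $Y_i\subset W$.

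At a vertex $i\geq c_j$, the spaces $E_j,\dots,E_s$ are absent. So a letter of $\bw_{j-1}$ can only enlarge $Y_i$, and the only condition is $Y_i\subset Y_{i+1}$. The same holds for $\bw_s$, since by then $K$ contains all the $E_j$.

At the end of $\bt_j$, the space $K_j$ has dimension $r_1+\cdots+r_j$. It is thus the whole space at the vertex $j$. It follows that $K$ contains $E_j$ along all of $[j,2s-j]$. This accounts for every dimension added by $\bt_j$, so those steps of the flag are forced. They are subrepresentations exactly when $\varphi_j(E_j)\subset Y_{c_j}=X_j$. This proves the claim by induction on $j$.

Consequently $\widetilde{\mathcal N}$ is the total space of the vector bundle $\bigoplus_j\Hom(E_j,X_j)$ over $F$, and the fibre over $M(\fm)$ is its zero section. Under the Thom isomorphism, the map in (C) is multiplication by $\pm\mathsf e$. The result follows by Poincar\'e duality.
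\end{proof}

The pair $(\ell\fm,\ell\ba)$ again has the form \eqref{eqn-nested}, \eqref{eqn-word}. We write $F_\ell$ and $\mathsf e_\ell$ for its tower and its Euler class. The number $D$ is multiplied by $\ell^2$.

\subsection{Classes of top degree}

The two results of this subsection are not needed for Theorem \ref{thm-main}. They show that characteristic $p$ is the only candidate for compatibility, and that a counterexample there cannot be found among the pairs $(\fm,\ba)$ with $D=0$.

\begin{prop}\label{prop-other}
If $\mathrm{char}\,\Bbbk\neq p$ and $n\geq8$, then $\Fr$ is not compatible with $\{b_\fn\}$.
\end{prop}
\begin{proof}
Take $s=4$, $N=2p$ and all $r_j=p$, so that $\fm=p\fn$ for some $\fn$. Let
\[
\bw_0=8^{(1)},\qquad \bw_j=(9-j)^{(1)}(8-j)^{(1)}\ \ (j=1,2,3),\qquad
\bw_4=5^{(1)}8^{(2p-2)}\cdots5^{(2p-2)}.
\]
Then $F$ parametrizes a plane in $\C^{2p}$ with four lines in it, and $D=0$. By the Pieri rule,
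\[
\int_F\mathsf e=\int_{\Gr(2,2p)}h_{p-1}^4=p.
\]
Hence $b_{p\fn}^*(\theta_\ba)=1$, although $\Fr(\theta_\ba)=0$.
\end{proof}

In characteristic zero, \cite{Bau} gives such a failure in smaller rank. The obstruction above is the number $p$, so it disappears in characteristic $p$. The next proof uses a cancellation along cyclic orbits like the one in \cite{YZ}.

\begin{prop}\label{prop-top}
If $\mathrm{char}\,\Bbbk=p$ and $D=0$, then $b_{p\fm}^*(\theta_{p\ba})=b_\fm^*(\theta_\ba)$.
\end{prop}
\begin{proof}
We show that $\int_{F_p}\mathsf e_p\equiv\int_F\mathsf e$ modulo $p$. Replace $\mathsf e_p$ by $\prod_j\prod_x(x^p-x)^{r_j}$, where $x$ runs over the equivariant Chern roots of $X_j^*$. The added terms have lower degree and integrate to zero. Apply the torus localization formula, and specialize the $pN$ weights to the distinct elements
\[
t_i+a\in\F_p(t_1,\dots,t_N),\qquad 1\leq i\leq N,\quad a\in\F_p.
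\]
The shift $a\mapsto a+1$ permutes the fixed points and preserves their contributions. So only the shift-invariant points count, and these correspond to the fixed points of $F$. Each contributes the $p$th power of the corresponding term for $\int_F\mathsf e$, computed with the weights $t_i^p-t_i$. The sum is $(\int_F\mathsf e)^p$.
\end{proof}

\section{Hook partitions and quantum Frobenius}\label{sec-example}

In this Section we construct an example with $D=1$ and compute both of its multiplicities.

\subsection{Two systems of four subspaces}

Let $k=\lfloor p/2\rfloor$ and
\[
(a_1,a_2,a_3,a_4)=(a_5,a_6,a_7,a_8)=(k,k,k,k+1).
\]
For $p=2$ as well as for odd $p$, we have
\begin{equation}\label{eqn-one}
p^2-\sum_{j=1}^4a_j(p-a_j)=1.
\end{equation}
In Section \ref{sec-nested} take $s=8$, $N=2p$ and $r_j=2(p-a_j)$. Thus
\begin{equation}\label{eqn-example}
\fm=2p\,[9,16]+\sum_{j=1}^8 2(p-a_j)\,[j,16-j].
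\end{equation}
Define $\ba$ by \eqref{eqn-word}, with
\begin{align*}
\bw_0&=16^{(a_1)},\\
\bw_j&=(17-j)^{(p-a_j)}(16-j)^{(a_{j+1})}\qquad(j=1,2,3,5,6,7),\\
\bw_4&=13^{(p-a_4)}\;16^{(p-1)}15^{(p-1)}14^{(p-1)}13^{(p-1)}\;12^{(a_5)},\\
\bw_8&=9^{(p-a_8)}\;12^{(p-1)}11^{(p-1)}10^{(p-1)}9^{(p-1)}\;16^{(1)}15^{(1)}\cdots9^{(1)}.
\end{align*}
A step that enlarges $Y_i$ to the dimension of $Y_{i+1}$ involves no choice. So $F_\ell$ is the variety of configurations
\[
X_1,\dots,X_4\subset U\subset H,\qquad X_5,\dots,X_8\subset U'\subset H,\qquad H\subset W,
\]
where
\[
\dim X_j=a_j\ell,\quad \dim U=\dim U'=p\ell,\quad \dim H=(2p-1)\ell,\quad \dim W=2p\ell.
\]

Let $G_\ell$ be the Grassmannian of the subspaces $H$, and let $Q=W/H$ be its quotient bundle of rank $\ell$. Put
\[
T_\ell=G_\ell\times\Gr(\ell,2\ell)\times\Gr(\ell,2\ell),\qquad
\eta_\ell=\mathrm{eu}(S^*\otimes Q)^p\,\mathrm{eu}(S'^*\otimes Q)^p,
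\]
where $S$ and $S'$ are the tautological bundles of the last two factors.

\begin{lem}\label{lem-reduce}
The pairings $\int_{F_\ell}\mathsf e_\ell fg$ on $\mH^*(F_\ell)$ and $\int_{T_\ell}\eta_\ell fg$ on $\mH^*(T_\ell)$ have the same rank in every degree.
\end{lem}
\begin{proof}
There is a system $A=(\C^p;A_1,\dots,A_4)$ of subspaces of dimensions $a_j$ whose only endomorphisms are scalars. For $p=2$, take three distinct lines and the whole plane. For odd $p$, write $\C^p=\C[z]_{<k}\oplus\C[z]_{\leq k}$, and take the two summands together with the graphs of multiplication by $1$ and by $z$. An endomorphism is then a map $g$ of $\C[z]_{\leq k}$ with $g(z^i)=z^ig(1)$ for $i\leq k$, so $g(1)$ is constant.

Identify $W$ with $\C^p\otimes\C^{2\ell}$, and let $P$ be the variety of configurations $(U;X_1,\dots,X_4)$. The conditions $X_j\subset A_j\otimes\C^{2\ell}$ define the zero scheme $Z\subset P$ of a section of $\bigoplus_{j\leq4}(X_j^*)^{\oplus\ell r_j}$. By \eqref{eqn-one}, its expected dimension is $\ell^2$.

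Let $K=(U;X_1,\dots,X_4)$ be a point of $Z$, viewed as a subsystem of $A\otimes\C^{2\ell}$. The space $S=\Hom(A,K)$ is the kernel of
\[
\Hom(\C^p,U)\longrightarrow\bigoplus_{j=1}^4\Hom(A_j,U/X_j),
\]
so $\dim S\geq\ell$ by \eqref{eqn-one}. Since $\mathrm{End}(A)=\C$, we have $S\subset\C^{2\ell}$ and $A\otimes S\subset K$. Comparing dimensions gives $K=A\otimes S$. The tangent space of $Z$ at $K$ is
\[
\Hom\bigl(A\otimes S,\,A\otimes(\C^{2\ell}/S)\bigr)=\Hom(S,\C^{2\ell}/S).
\]
Hence the section is transverse and $Z\cong\Gr(\ell,2\ell)$. On $Z$ we have $U\cong S^{\oplus p}$ and $X_1\cong S^{\oplus k}$.

Now $F_\ell$ is the transverse zero locus in $G_\ell\times P\times P$ of the natural section of $(U^*\oplus U'^*)\otimes Q$. Also $T_\ell=G_\ell\times Z\times Z$. So every class $f$ on $G_\ell\times P\times P$ satisfies
\[
\int_{F_\ell}\mathsf e_\ell f
=\int_{G_\ell\times P\times P}\mathsf e_\ell\,\mathrm{eu}\bigl((U^*\oplus U'^*)\otimes Q\bigr)f
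=\int_{T_\ell}\eta_\ell f.
\]
It remains to see that restriction of cohomology to each of $F_\ell$ and $T_\ell$ is onto. The cohomology of the tower $F_\ell$ is generated by the Chern classes of $H,U,U'$ and the $X_j$. On $Z$ we have $c(X_1)=c(S)^k$, and $k$ is invertible in $\Bbbk$. So the Chern classes of $X_1$ generate $\mH^*(Z)$.
\end{proof}

\subsection{Power sums and hook partitions}

We identify $\mH^*(\Gr(p,N))$ with the ring of symmetric polynomials in $x_1,\dots,x_p$, modulo the Schur polynomials $s_\lambda$ with $\lambda_1>N-p$. The class of a point is $e_p^{N-p}$.

A monomial symmetric polynomial with an exponent at least $N$ is zero in this ring. Indeed, after multiplication by the Vandermonde determinant, each of its monomials still has such an exponent.

For $p\leq m\leq N-p$, define the class
\[
\omega_m=e_p^{N-p}\,(x_1^{-m}+\cdots+x_p^{-m}).
\]

\begin{lem}\label{lem-hook}
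Let $\rho_d$ be the rank of the pairing $\int\omega_m fg$ on $\mH^{2d}\times\mH^{2m-2d}$. Then
\[
\sum_d\rho_d\,v^{2d-m}=v^m+v^{-m}+[p]\,[m-p].
\]
\end{lem}
\begin{proof}
In $p$ variables, the $m$th power sum equals $\sum_{i=0}^{p-1}(-1)^is_{(m-i,1^i)}$. The classes $e_p^{N-p}s_\lambda(x^{-1})$ form the basis dual to the $s_\lambda$. Hence $\int\omega_ms_\lambda$ equals $(-1)^i$ if $\lambda$ is the hook of size $m$ with leg $i\leq p-1$, and is zero otherwise. In particular $\rho_0=\rho_m=1$, and the Schur polynomials of non-hooks lie in the radical.

Take two nonempty hooks with legs $i,j$ and total size $m$. By the Littlewood--Richardson rule, the hooks in their product are those with legs $i+j$ and $i+j+1$, each occurring once. Their contributions cancel if $i+j<p-1$, and both vanish if $i+j>p-1$. The pairing is therefore $\pm\delta_{i+j,p-1}$.

So for $0<d<m$, the rank $\rho_d$ counts the hooks of size $d$ that have a partner. These are the hooks with leg $0\leq i\leq p-1$ and arm $0\leq a\leq m-p-1$, where $d=a+i+1$. Summing $v^{2d-m}$ over them gives $[p][m-p]$.
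\end{proof}

\begin{thm}\label{thm-formula}
For the multisegment \eqref{eqn-example} and the word $\ba$ above,
\[
b_\fm^*(\theta_\ba)=0,\qquad
b_{p\fm}^*(\theta_{p\ba})=(v^p+v^{-p})\Bigl(v^{p^2-p}+v^{p-p^2}+[p]\,[p^2-2p]\Bigr).
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop-euler} and Lemma \ref{lem-reduce}, we need the graded ranks of the pairings defined by $\eta_1$ and $\eta_p$.

We have $T_1=\mathbb P^{2p-1}\times\mathbb P^1\times\mathbb P^1$, with hyperplane classes $x,y,y'$. In characteristic $p$,
\[
\eta_1=(x+y)^p(x+y')^p=x^{2p}=0.
\]
This proves the first formula.

On $T_p$, let $x_a,y_a,y_a'$ $(1\leq a\leq p)$ be the Chern roots of $Q,S^*,S'^*$. Put $w_a=x_a^p$, and let $u_1,\dots,u_{2p}$ be the $p$th powers of the $y_a$ and $y_a'$. Then
\[
\eta_p=\prod_{a=1}^p\prod_{b=1}^{2p}(w_a+u_b).
\]
The factors of $T_p$ are isomorphic to $\Gr(p,2p^2)$, $\Gr(p,2p)$ and $\Gr(p,2p)$. So we may discard all monomials divisible by some $w_a^{2p}$ or some $u_b^2$. Discarding the latter gives
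\[
\eta_p=(w_1\cdots w_p)^{2p}\sum_{j=0}^{2p}e_j(u)\,\sigma^j,\qquad \sigma=w_1^{-1}+\cdots+w_p^{-1}.
\]
A monomial of $\sigma^j$ survives only if it involves all $p$ variables. We use $\sigma^p=\sum_aw_a^{-p}$ to see when this happens.
\begin{itemize}
\item If $j<p$, there is no such monomial.
\item If $p\leq j<2p$, a monomial of $\sigma^p\sigma^{j-p}$ involves at most $j-p+1$ variables. So $j$ must be $2p-1$.
\item If $j=2p$, a monomial involves at most two variables, and only one when $p=2$. None survives.
\end{itemize}
The surviving part of $\sigma^{2p-1}$ is $(p-1)!\,(w_1\cdots w_p)^{-1}\sum_aw_a^{1-p}$. Therefore
\begin{align*}
\eta_p&=-\Bigl((w_1\cdots w_p)^{2p-1}\sum_aw_a^{1-p}\Bigr)\,e_{2p-1}(u)\\
&=-\,\omega_{p^2-p}\otimes\bigl(\omega_p\otimes\mathrm{pt}+\mathrm{pt}\otimes\omega_p\bigr).
\end{align*}

The pairing is thus a tensor product of two pairings. Lemma \ref{lem-hook} with $m=p^2-p$ gives the graded rank of the first. The same lemma with $m=p$ shows that $\omega_p$ pairs to zero with every product of two classes of positive degree. The same is then true of the nonzero class $\omega_p\otimes\mathrm{pt}+\mathrm{pt}\otimes\omega_p$. So the second pairing has graded rank $v^p+v^{-p}$.
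\end{proof}

\subsection{Incompatibility with the quantum Frobenius map}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It suffices to treat $n=16$, since adding vertices does not change the weight spaces involved. At $v=q$ we have $[p]=0$, and Theorem \ref{thm-formula} gives
\[
b_\fm^*(\theta_\ba)=0,\qquad b_{p\fm}^*(\theta_{p\ba})|_{v=q}=4.
\]
The two factors of the second value are both $2$ if $p$ is odd, and both $-2$ if $p=2$. Proposition \ref{prop-reduction} with $\mathbb K=\mathbb Q(q)$ proves (i) and (ii). For odd $p$ it also applies to $\mathbb K=\F_p$, with $q\mapsto1$.

At $v=1$, the character of an induction product is the product of the characters. For a functional $f$ with values in $\F_p$, we have
\[
f^p(\theta_{\mathbf d})=\sum f(\theta_{\mathbf d_1})\cdots f(\theta_{\mathbf d_p}),
\]
summed over all ways of writing the exponents of $\mathbf d$ as $\mathbf d_1+\cdots+\mathbf d_p$. Cyclic permutation cancels every term except the one with $\mathbf d_1=\cdots=\mathbf d_p$. Hence $f^p=f\circ\Fr$. So the character of $L_\fm^{\circ p}$ reduces modulo $p$ to $b_\fm^*\circ\Fr$, which involves at least two dual basis elements. This completes the proof of (iii).
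\end{proof}

Combining Theorem \ref{thm-main} with Proposition \ref{prop-other} covers all ground fields.

\begin{cor}\label{cor-all-fields}
Let $n\geq16$, let $p$ be any prime and let $\Bbbk$ be any field. The quantum Frobenius map for $\mathfrak{sl}_{n+1}$ at a $p$th root of unity is not compatible with the basis of indecomposable projective KLR modules over $\Bbbk$. \hfill$\square$
\end{cor}

\begin{rem}
The obstruction passes to the idempotented quantum group, which is the setting of \cite{Qi}. In the $2$-category of \cite{KL3}, the endomorphism algebra of upward strands is the KLR algebra tensored with a positively graded polynomial ring of bubbles. So the elements $b_\fn1_\lambda$ are classes of distinct indecomposable $1$-morphisms. Since $\Fr(b_{p\fn}1_{p\lambda})=\Fr(b_{p\fn})1_\lambda$, the matching of indecomposable objects found in \cite{Qi} for $\mathfrak{sl}_2$ has no analogue for $\mathfrak{sl}_{17}$.
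\end{rem}

\end{document}
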